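\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Dimension-free error bounds for low-rank matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error of matrix completion below the threshold for exact
recovery, up to absolute constants in the exponent and prefactor.
For $n \times n$ matrices of rank $r$, coherence $\mu$ and spectral norm at
most one, a convex program given $m$ uniformly random entries has expected
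squared Frobenius error $O(r e^{-cm/(\mu rn)})$, and no estimator has a better
exponent by more than a constant factor.
The bound extends to arbitrary low-rank matrices sampled according to their
leverage scores, where it also gives exact recovery with one logarithm of the
dimension in place of two.
\end{abstract}

\section{Introduction}

Matrix completion is the task of recovering a low-rank matrix from a random
subset of its entries.
\citet{CR09} showed that an incoherent matrix can be recovered exactly by
minimizing the nuclear norm.
\citet{CT10} showed that, for $n \times n$ matrices of rank $r$ and coherence
$\mu$, every method needs on the order of $\mu rn \log n$ entries to do so.
Matrix tail inequalities entered the subject with the golfing scheme
of~\citet{Gross11}, which led to guarantees with $O(\mu rn\log^2 n)$
entries~\citep{Recht11,Chen15}.
\citet{DC20} reduced one of the logarithms to $\log(2\mu r)$, and it has
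recently been removed by~\citet{Hariri26} and by~\citet{Yan26}.
The order of the threshold for exact recovery is therefore known.

The remaining factor $\log n$ is the cost of learning about every single row,
which ought to be avoidable when a small error is acceptable.
However, exact recovery theorems say nothing below the threshold, and the best
achievable error there has remained open.
We show that, for matrices of spectral norm at most one, a convex program
given $m$ entries on average returns $\hat M$ with
\[
\E\|\hat M - M\|_F^2 \leq C r \exp\Bigl( -\frac{c\,m}{\mu rn} \Bigr)
\]
for all $n$, $r$, $\mu$ and $m$, and that the exponent is optimal up to the
absolute constant $c$.
Thus $\Theta(\mu rn \log(1/\epsilon))$ entries are needed to reach error
$\epsilon r$, however large the rank or the condition number may be.
In the general form of the bound, entries are sampled according to their
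leverage scores, and neither coherence nor the size of the matrix appears.
The same argument removes the extra logarithm from the exact recovery theorem
of~\citet{CBSW15} for arbitrary low-rank matrices.

The main idea comes from~\citet{HKZ11}, who freed matrix tail inequalities
from the dimension by working with $\tr(\exp(A) - A - I)$ in place of
$\tr\exp(A)$.
We use their function as a Lyapunov function for the residual of a dual
certificate that is built one entry at a time.
Its exponential growth controls the parts of the residual that have fallen
behind.
Because it also vanishes to second order at the origin, its recursion has no
additive term proportional to the dimension, and it decays geometrically all
the way to zero.
A second ingredient is a Bernstein-type inequality that bounds the spectral
norm of a sparse matrix martingale with certainty, at the price of giving up
each row with small probability.

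Several previous works study completion from a linear number of entries.
\citet{KMO10} and~\citet{FS11} assume only that the entries are bounded, and
obtain errors that decay polynomially in $m/(rn)$.
\citet{BCN23} locate the point at which the singular vectors become
detectable.
The closest result is that of~\citet{GLZ17}, who reach accuracy $\epsilon$ in
linear time from $O(n\log^2(1/\epsilon))$ entries.
They require bounded rank, coherence and condition number, and they sample
along random regular graphs.
Our bound has a single power of $\log(1/\epsilon)$, holds under independent
sampling, and has the optimal dependence on the rank and coherence.

\section{Preliminaries}

We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral,
Frobenius and nuclear norms, and $\ip{X}{Y} := \tr(X^\top Y)$.
The symmetric dilation of $X$ is
$\cH(X) := \bigl[\begin{smallmatrix} 0 & X \\ X^\top & 0
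\end{smallmatrix}\bigr]$.
For a process driven by random variables $\xi_1,\xi_2,\dotsc$, the expectation
conditional on $\xi_1,\dotsc,\xi_{s-1}$ is denoted by $\E_s$.

Fix $M \in \R^{n_1 \times n_2}$ of rank $r \geq 1$, with thin singular value
decomposition $M = U \Sigma V^\top$, and let $d := n_1+n_2$.
We label the rows by $i \in \{1,\dotsc,n_1\}$ and the columns by $j \in
\{n_1+1,\dotsc,d\}$; the index $k$ ranges over both.
Let $u_i, v_j \in \R^r$ be the rows of $U$ and $V$.
The \emph{leverage scores} are $\ell_i := \|u_i\|_2^2$ and $\ell_j :=
\|v_j\|_2^2$, so $\ell_k \leq 1$ and $\sum_k \ell_k = 2r$.
Let $q_{ij} := \ell_i + \ell_j$, let $E_{ij}$ be the matrix with a single one
in position $(i,j)$, and define the orthogonal projections
\[
\cP^\perp(X) := (I - UU^\top) X (I - VV^\top), \qquad
\cP(X) := X - \cP^\perp(X).
\]
Then $\|\cP(E_{ij})\|_F^2 = \ell_i + \ell_j - \ell_i\ell_j \leq q_{ij}$.
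The subgradients of the nuclear norm at $M$ are the matrices $UV^\top + R$
with $\cP(R) = 0$ and $\|R\|_2 \leq 1$~\citep{Watson92}.

The set $\Omega$ of observed positions contains each $(i,j)$ independently,
with probability $p_{ij}$.
We say that \emph{the sampling has level $t \geq 0$} if
\begin{equation} \label{eq:level}
p_{ij} \geq 1 - e^{-t(\ell_i+\ell_j)} \quad \text{for all } i, j.
\end{equation}
In particular, this holds if $p_{ij} \geq \min\{1, t(\ell_i+\ell_j)\}$.

We use two known matrix inequalities.
The second is needed only for exact recovery.

\begin{theorem}[\citealp{Golden65,Thompson65}] \label{theorem:gt}
If $A$ and $B$ are symmetric, then $\tr e^{A+B} \leq \tr(e^A e^B)$.
\end{theorem}

\begin{theorem}[{\citealp[Theorem 4]{HKZ11}}] \label{theorem:hkz}
Let $X_1,\dotsc,X_N$ be independent symmetric random matrices with mean zero
and $\lambda_{\max}(X_s) \leq b$.
Suppose that $\sum_s \E[X_s^2]$ has spectral norm at most $\sigma^2$ and trace
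at most $\sigma^2 \bar k$, where $b, \sigma, \bar k > 0$.
Then for all $u > 0$,
\[
\Pr\Bigl[ \lambda_{\max}\Bigl(\sum_s X_s\Bigr) > \sqrt{2\sigma^2u} + bu/3
\Bigr] \leq \bar k \, u (e^u-u-1)^{-1}.
\]
\end{theorem}

Let $\phi(x) := \cosh x - 1$, $f(x) := \phi(x)/x^2$ and $g(x) := \sinh(x)/x$,
extended continuously to $x=0$.
These functions increase on $[0,\infty)$, and $1/2 \leq f \leq g$.
For a rectangular matrix $Z$ with singular values $\sigma_h(Z)$, the trace
function of~\citet{HKZ11}, evaluated at the dilation, is
\[
F(Z) := \tfrac12 \tr\bigl( e^{\cH(Z)} - \cH(Z) - I \bigr)
= \sum_h \phi(\sigma_h(Z)).
\]
Its gradient is $\nabla F(Z) = Z\, g\bigl((Z^\top Z)^{1/2}\bigr)$.
The first lemma bounds the effect of a random step on $F$.
Its last term is a trace of the second moment, and stands where $\tr\exp$
would produce the dimension.

\begin{lemma} \label{lemma:step}
Let $Z$ be a fixed matrix, and let $\Xi$ be a random matrix of the same shape
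with $\|\Xi\|_2 \leq 1$.
Then
\[
\E F(Z+\Xi) \leq F(Z) + \ip{\nabla F(Z)}{\E\Xi}
+ \bigl\|\E[\cH(\Xi)^2]\bigr\|_2 \, F(Z) + \E\|\Xi\|_F^2 .
\]
\end{lemma}
\begin{proof}
Let $A := \cH(Z)$ and $B := \cH(\Xi)$, both of which have trace zero.
Theorem~\ref{theorem:gt} and the bound $e^x \leq 1+x+x^2$ on $[-1,1]$ give
\[
2F(Z+\Xi) \leq 2F(Z) + \tr(e^A B) + \tr(e^A B^2).
\]
The matrices $\cosh A$ and $B^2$ are block diagonal, while $\sinh A =
\cH(\nabla F(Z))$ and $B$ have vanishing diagonal blocks.
Hence $\tr(e^AB) = 2\ip{\nabla F(Z)}{\Xi}$ and
$\tr(e^AB^2) = \tr(\phi(A)B^2) + 2\|\Xi\|_F^2$.
Take expectations, and use $\phi(A) \succeq 0$ and $\tr\phi(A) = 2F(Z)$.
\end{proof}

We will have to control a matrix and each of its rows at the same time.
Suppose that all $\ell_k$ are positive.
For $Z \in \R^{d \times r}$ with rows $z_k$, let
\begin{equation} \label{eq:potential}
\Phi(Z) := F(Z) + \sum_k \ell_k \, F\bigl(z_k^\top/\sqrt{\ell_k}\bigr),
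\end{equation}
and note that $\Phi(Z) \geq \|Z\|_F^2$.
Define the symmetric convex set
\[
\cK := \bigl\{ S \in \R^{d\times r} : \|S\|_2 \leq 1, \text{ and each row }
s_k \text{ has } \|s_k\|_2^2 \leq \ell_k \bigr\}.
\]
The next lemma shows that a direction chosen from this bounded set is enough
to decrease $\Phi$ at a geometric rate, no matter how large $Z$ is.

\begin{lemma} \label{lemma:drift}
Let $S$ be the point of $\cK$ nearest to $Z$ in the Frobenius norm.
Then $\|S\|_F \leq \|Z\|_F$ and $\ip{\nabla\Phi(Z)}{S} \geq \Phi(Z)/48$.
\end{lemma}
\begin{proof}
The first claim holds because $0 \in \cK$.
For the second, we begin with the scalar inequality
\begin{equation} \label{eq:scalar}
f(y)\, x^2 \leq 8 g(y)\, x + \phi(x)/12 \quad \text{for all } x, y \geq 0.
\end{equation}
Let $y' := \max\{y,1\}$.
We have $f(y) \leq g(y)$ and $y f(y) \leq g(y)$, so $f(y) x \leq 8g(y)$
whenever $x \leq 8y'$.
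If instead $x > 8y'$, the identities $f(x) = g(x/2)^2/2$ and $g(2x) =
g(x)\cosh x$ give $f(x) \geq f(8y') \geq f(y')\cosh^2(2) \geq 12 f(y)$.
This proves~\eqref{eq:scalar}.

The convex constraints $S^\top S \preceq I$ and $\|s_k\|_2^2 \leq \ell_k$ hold
strictly at the origin.
Hence there are Lagrange multipliers $D = \diag(d_1,\dotsc,d_d) \succeq 0$ and
$Q \succeq 0$ such that
\[
Z = S + DS + SQ, \qquad d_k (\|s_k\|_2^2 - \ell_k) = 0, \qquad S^\top S Q = Q.
\]
For every $w \in \R^r$ and every $k$, it follows that
\begin{equation} \label{eq:kkt}
\begin{aligned}
\ip{Zw}{Sw} &= w^\top\bigl(S^\top S + S^\top D S + Q\bigr) w, &
\|Zw\|_2^2 &\leq 3\, w^\top\bigl(S^\top S + S^\top D^2 S + Q^2\bigr) w, \\
\ip{z_k}{s_k} &= s_k^\top (I + d_k I + Q) s_k, &
\|z_k\|_2^2 &\leq 3\, s_k^\top (I + d_k^2 I + Q^2) s_k .
\end{aligned}
\end{equation}
Let $w_1,\dotsc,w_r$ be orthonormal right singular vectors of $Z$, with
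singular values $\sigma_h$, and let $b_k := \|z_k\|_2/\sqrt{\ell_k}$.
Then
\begin{align*}
\Phi(Z) &= \sum_h f(\sigma_h) \|Zw_h\|_2^2 + \sum_k f(b_k) \|z_k\|_2^2, \\
\ip{\nabla\Phi(Z)}{S} &= \sum_h g(\sigma_h) \ip{Zw_h}{Sw_h}
+ \sum_k g(b_k) \ip{z_k}{s_k}.
\end{align*}
Substitute~\eqref{eq:kkt}, and apply $f \leq g$ to the terms without
multipliers and~\eqref{eq:scalar} to the eigenvalues of $D$ and $Q$.
This yields
\begin{align*}
\tfrac13\Phi(Z)
&\leq 8 \ip{\nabla\Phi(Z)}{S} + \tfrac1{12}\Bigl( 2\sum_k \phi(d_k)\|s_k\|_2^2
+ \tr\phi(Q) + \tr\bigl(S\phi(Q)S^\top\bigr) \Bigr) \\
&\leq 8 \ip{\nabla\Phi(Z)}{S} + \tfrac16\Bigl( \sum_k \ell_k\phi(d_k)
+ \tr\phi(Q) \Bigr).
\end{align*}
It remains to see that the last parenthesis is at most $\Phi(Z)$.
If $d_k > 0$, then $\|s_k\|_2^2 = \ell_k$ and $d_k\ell_k \leq \ip{z_k}{s_k}
\leq b_k\ell_k$; so $d_k \leq b_k$ for every $k$.
Moreover, $S^\top Z = S^\top S + S^\top DS + Q$ is symmetric and dominates
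$Q$.
The ordered eigenvalues of $Q$ therefore satisfy $\lambda_h(Q) \leq
\sigma_h(S^\top Z) \leq \sigma_h(Z)$.
\end{proof}

The last lemma is the Bernstein-type inequality mentioned in the introduction;
it is proved in Appendix~\ref{appendix:sparse}.
For a symmetric matrix $X$, let $\rho_k(X) := \sum_l |X_{kl}|$ and $|X|_1 :=
\sum_k \rho_k(X)$.

\begin{lemma} \label{lemma:trim}
For $s=1,\dotsc,N$, let $X_s$ be a symmetric $d\times d$ matrix determined by
$\xi_1,\dotsc,\xi_s$.
Suppose that $b, \sigma > 0$ and that, almost surely, for all $s$ and $k$,
\[
\E_s[X_s] = 0, \qquad |X_s|_1 \leq b, \qquad
\sum_{s=1}^N \E_s\bigl[ |X_s|_1 \, \rho_k(X_s) \bigr] \leq \sigma^2 .
\]
Then for every $\tau \geq 1$ there are sets $\{1,\dotsc,d\} = I_1 \supseteq
\dotsb \supseteq I_{N+1}$, with $I_s$ determined by $\xi_1,\dotsc,\xi_{s-1}$,
such that the coordinate projections $\Pi_s$ onto $I_s$ satisfy
\[
\Bigl\| \sum_{s=1}^N \Pi_s X_s \Pi_s \Bigr\|_2 \leq 8(\sigma\sqrt\tau + b\tau)
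\quad \text{almost surely,}
\]
and $\Pr[k \notin I_{N+1}] \leq 2e^{-\tau}$ for each $k$.
\end{lemma}

\section{Exponential error bounds for matrix completion}

\subsection{A generic certificate}

All of our upper bounds follow from one construction.
It produces a matrix supported on the observed entries that equals a
prescribed target, plus a term that the nuclear norm can absorb, plus an
exponentially small error.
The use of an inexact certificate, and its construction by repeatedly
correcting a residual, are due to~\citet{Gross11}.
The row, column and entry bounds in~\eqref{eq:A} below are essentially the
weighted norms of~\citet{CBSW15}.

\begin{theorem} \label{theorem:certificate}
There are absolute constants $C_0, c_0 > 0$ with the following property.
Suppose that the sampling has level $t$, and fix $\Gamma \in \R^{r\times r}$
with $\|\Gamma\|_2 \leq 1$.
Then, on an extension of the probability space, there is a random matrix
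\[
Y = U\Gamma V^\top + R + \Delta
\]
such that, almost surely, $Y$ vanishes outside $\Omega$, $\cP(R) = 0$ and
$\|R\|_2 \leq 1/4$, and such that
\[
\E\|\Delta\|_F^2 \leq C_0 \, r \, e^{-c_0t}.
\]
\end{theorem}
\begin{proof}
The choice $Y = R = 0$ has $\|\Delta\|_F^2 \leq r$, so we may assume $t \geq
2\cdot10^{10}$.
We may also assume that every $\ell_k$ is positive: delete the other rows and
columns, and pad $Y$, $R$ and $\Delta$ with zeros at the end.

\medskip\noindent\emph{Step 1: drawing one entry at a time.}
Let $N$ be a large integer and $\delta_0 := t/N$.
In each of $N$ rounds, mark every position $(i,j)$ independently with
probability $\delta_0q_{ij}/(1+\delta_0q_{ij})$.
The position $(i,j)$ is marked at least once with probability
$1 - (1+\delta_0q_{ij})^{-N} \leq 1 - e^{-tq_{ij}} \leq p_{ij}$,
independently of the other positions.
We can therefore couple the marks with $\Omega$ so that every marked position
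belongs to $\Omega$.

Let $\xi_s := (i,j)$ if this is the only position marked in round $s$, and let
$\xi_s := \varnothing$ if the number of marks is not one.
The $\xi_s$ are i.i.d., and
\[
\Pr[\xi_s = (i,j)] = \delta q_{ij}, \quad \text{where} \quad
\delta := \delta_0 \prod_{i,j} (1+\delta_0q_{ij})^{-1}.
\]
Let $\bar q := \sum_{i,j} q_{ij}$.
Take $N$ so large that $\delta \geq \delta_0/2$, $\delta \leq 1$ and
$\delta\bar q^2 \leq 1$, and set
\[
T := N\delta \geq t/2, \qquad \eta := 1/2500, \qquad
L := \eta T/200, \qquad \tau := 10^{-10}\,T .
\]
Note that $1 \leq \tau \leq L \leq T$.

\medskip\noindent\emph{Step 2: the process.}
For $X \in \R^{n_1\times n_2}$, $Z' \in \R^{n_1\times r}$ and $Z'' \in
\R^{n_2\times r}$, define
\[
\cJ(X) := \begin{bmatrix} XV \\ X^\top U \end{bmatrix}, \qquad
\cL\Bigl(\begin{bmatrix} Z' \\ Z'' \end{bmatrix}\Bigr)
:= (I-UU^\top) Z' V^\top + U Z''^\top .
\]
Then $\cL\circ\cJ = \cP$ and $\cP\circ\cL = \cL$.
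The two terms in $\cL(Z)$ are orthogonal, so $\|\cL(Z)\|_F \leq \|Z\|_F$.
If $S \in \cK$ has upper block $S'$, then $(I-UU^\top)S'$ has spectral norm at
most one and its $i$th row has length at most $2\sqrt{\ell_i}$.
Consequently $A := \cL(S)$ satisfies
\begin{equation} \label{eq:A}
|A_{ij}| \leq 3\sqrt{\ell_i\ell_j}, \qquad
\sum_j A_{ij}^2 \leq 9\ell_i, \qquad
\sum_i A_{ij}^2 \leq 9\ell_j .
\end{equation}

Start from $Z_0 := L \bigl[\begin{smallmatrix} 0 \\ V\Gamma^\top
\end{smallmatrix}\bigr]$, so that $\cL(Z_0) = L\,U\Gamma V^\top$.
In round $s$, let $S_s$ be the point of $\cK$ nearest to $Z_{s-1}$, and let
$A_s := \cL(S_s)$.
If $\xi_s = (i,j)$, set
\[
y_s := \eta (A_s)_{ij}/q_{ij}, \qquad Y_s := y_s E_{ij};
\]
if $\xi_s = \varnothing$, set $y_s := 0$ and $Y_s := 0$.
Then $\E_s[Y_s] = \eta\delta A_s$.
Finally, let
\[
X_s := Y_s - \eta\delta A_s, \qquad
Z_s := Z_{s-1} - \eta\delta S_s - \cJ(X_s).
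\]
Applying $\cL$ and summing over $s$ gives
\begin{equation} \label{eq:residual}
\sum_{s=1}^N \cP(X_s) + \eta\delta\sum_{s=1}^N A_s
= L\,U\Gamma V^\top - \cL(Z_N).
\end{equation}
Let $\chi_{s,k}$ be the indicator that $k$ is the row or the column of
$\xi_s$.
Since $q_{ij} \geq 2\sqrt{\ell_i\ell_j}$ and $q_{ij} \geq
\max\{\ell_i,\ell_j\}$, the bounds~\eqref{eq:A} imply
\begin{equation} \label{eq:y}
|y_s| \leq 3\eta/2, \qquad
\E_s[y_s^2\chi_{s,k}] \leq 9\eta^2\delta \quad \text{for all } k.
\end{equation}

\medskip\noindent\emph{Step 3: the residual decays geometrically.}
Fix $s$, and let $W := \cJ(Y_s)$ and
\[
\Xi := Z_s - Z_{s-1} = -\eta\delta S_s - (W - \E_s W),
\]
with rows $W_k$ and $\Xi_k$.
If $\xi_s = (i,j)$, then $W_i = y_sv_j$ and $W_j = y_su_i$, and the other rows
of $W$ are zero.
By~\eqref{eq:A}, we have $\|W_k\|_2 \leq 3\eta\sqrt{\ell_k}$ and
$\|W\|_2 \leq \|W\|_F = |y_s|\sqrt{q_{ij}} \leq 3\eta$.
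Thus $W \in 3\eta\cK$, and so $\Xi \in 7\eta\cK \subseteq \cK$.

We next compute second moments.
For a row index $i$,
\[
\E_s\|W_i\|_2^2 = \eta^2\delta \sum_j (A_s)_{ij}^2 \frac{\ell_j}{q_{ij}}
\leq 9\eta^2\delta\ell_i ,
\]
and the same bound holds for column indices.
Since $W$ has at most two non-zero rows, $WW^\top \preceq
2\diag(\|W_k\|_2^2)$, so $\E_s[WW^\top] \preceq 18\eta^2\delta I$.
By~\eqref{eq:y},
\[
\E_s[W^\top W] = \sum_i \E_s[y_s^2\chi_{s,i}]\,u_iu_i^\top
+ \sum_j \E_s[y_s^2\chi_{s,j}]\,v_jv_j^\top \preceq 18\eta^2\delta I .
\]
Also, $\E_s\|W\|_F^2 = \eta^2\delta\|A_s\|_F^2 \leq \eta^2\delta\|S_s\|_F^2$.
Centering does not increase second moments, so
$\E_s[\cH(\Xi)^2] \preceq \eta^2\delta^2\cH(S_s)^2 + \E_s[\cH(W)^2]$, and
similarly for each row.
Therefore
\[
\bigl\|\E_s[\cH(\Xi)^2]\bigr\|_2 \leq 19\eta^2\delta, \qquad
\E_s\|\Xi_k\|_2^2 \leq 10\eta^2\delta\ell_k, \qquad
\E_s\|\Xi\|_F^2 \leq 2\eta^2\delta\|S_s\|_F^2 .
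\]
Apply Lemma~\ref{lemma:step} to each term of~\eqref{eq:potential}; for the
$k$th row, the step is $\Xi_k^\top/\sqrt{\ell_k}$, and the spectral norm in
the lemma is at most $\E_s\|\Xi_k\|_2^2/\ell_k$.
Together with Lemma~\ref{lemma:drift} and $\|S_s\|_F^2 \leq \Phi(Z_{s-1})$,
this gives
\begin{align*}
\E_s\Phi(Z_s)
&\leq \Phi(Z_{s-1}) - \eta\delta\ip{\nabla\Phi(Z_{s-1})}{S_s}
+ 19\eta^2\delta\,\Phi(Z_{s-1}) + 2\,\E_s\|\Xi\|_F^2 \\
&\leq \Bigl(1 - \frac{\eta\delta}{48} + 23\eta^2\delta\Bigr)\Phi(Z_{s-1})
\leq \Bigl(1 - \frac{\eta\delta}{100}\Bigr)\Phi(Z_{s-1}).
\end{align*}
The matrix $Z_0$ lies in $L\cK$ and has zero upper block, so $\Phi(Z_0) \leq
2r\phi(L) \leq re^L$.
Hence
\begin{equation} \label{eq:decay}
\E\|\cL(Z_N)\|_F^2 \leq \E\Phi(Z_N) \leq re^{L - \eta T/100} = re^{-L}.
\end{equation}

\medskip\noindent\emph{Step 4: the spectral norm.}
We apply Lemma~\ref{lemma:trim} to the matrices $\cH(X_s)$.
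Let $\bar y_s := \E_s|y_s|$.
By~\eqref{eq:y}, $\bar y_s \leq 3\eta/2$ and $\bar y_s \leq 3\eta\delta\bar
q/2$; the latter gives $\bar y_s^2 \leq 9\eta^2\delta/4$.
We have $|\cH(X_s)|_1 \leq 2(|y_s| + \bar y_s) \leq 6\eta$ and
$\rho_k(\cH(X_s)) \leq |y_s|\chi_{s,k} + \bar y_s$, so
\[
\E_s\bigl[ |\cH(X_s)|_1\,\rho_k(\cH(X_s)) \bigr]
\leq 2\bigl( 9\eta^2\delta + 3\bar y_s^2 \bigr) \leq 36\eta^2\delta .
\]
The lemma thus applies with $b = 6\eta$ and $\sigma = 6\eta\sqrt T$, and
provides sets $I_s$.
Let $\tilde X_s$, $\tilde Y_s$ and $\tilde A_s$ be obtained from $X_s$, $Y_s$
and $A_s$ by zeroing the rows and columns outside $I_s$.
Then
\begin{equation} \label{eq:norm}
\Bigl\|\sum_s \tilde X_s\Bigr\|_2 \leq 48\eta\bigl(\sqrt{T\tau} + \tau\bigr)
\leq 96\cdot10^{-5}\,\eta T \leq L/4 .
\end{equation}
The total leverage that is given up, $\theta := \sum_{k\notin I_{N+1}}\ell_k$,
satisfies $\E\theta \leq 4re^{-\tau}$.

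\medskip\noindent\emph{Step 5: the certificate.}
Let $Y := L^{-1}\sum_s\tilde Y_s$ and $R := L^{-1}\cP^\perp(\sum_s\tilde
X_s)$.
Then $Y$ vanishes outside $\Omega$, and $\|R\|_2 \leq 1/4$ by~\eqref{eq:norm}.
Since $\tilde Y_s = \tilde X_s + \eta\delta\tilde A_s$, the
identity~\eqref{eq:residual} shows that $\Delta := Y - U\Gamma V^\top - R$
satisfies
\[
-L\Delta = \cL(Z_N) + \sum_s \cP(X_s - \tilde X_s)
+ \eta\delta\sum_s (A_s - \tilde A_s).
\]
By~\eqref{eq:A}, $\|A_s - \tilde A_s\|_F^2 \leq 9\theta$ for every $s$, so the
last term has squared Frobenius norm at most $9\eta^2T^2\theta$.
The middle term is a sum of martingale differences, because $I_s$ is
determined before round $s$.
Using $\|\cP(E_{ij})\|_F^2 \leq q_{ij}$,
\[
\E\Bigl\|\sum_s \cP(X_s-\tilde X_s)\Bigr\|_F^2
\leq \sum_s \E\|\cP(Y_s - \tilde Y_s)\|_F^2
\leq \eta^2\delta\sum_s \E\|A_s-\tilde A_s\|_F^2
\leq 9\eta^2T\,\E\theta .
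\]
Combining these bounds with~\eqref{eq:decay}, we obtain
\[
\E\|\Delta\|_F^2 \leq \frac{3}{L^2}\bigl( re^{-L} + 72\eta^2T^2\,re^{-\tau}
\bigr).
\]
Since $\eta T = 200L$, $L \geq \tau \geq 1$ and $\tau \geq 10^{-10}\,t/2$, the
theorem follows.
\end{proof}

\subsection{Some specific bounds}

Our estimator adds a quadratic term to the nuclear norm.
For $\lambda > 0$, let $\hat M_\lambda$ be the unique solution of
\begin{equation} \label{eq:program}
\text{minimize} \quad \lambda\|X\|_* + \tfrac12\|X\|_F^2
\quad \text{subject to} \quad X_{ij} = M_{ij} \text{ for all } (i,j)\in\Omega.
\end{equation}
This is the program solved by the singular value thresholding algorithm
of~\citet{CCS10}.
It does not use the rank, the leverage scores or the probabilities $p_{ij}$.

\begin{theorem}[Approximate recovery] \label{theorem:approx}
If the sampling has level $t$ and $\lambda \geq \|M\|_2$, then
\[
\E\|\hat M_\lambda - M\|_F^2 \leq 16C_0\,\lambda^2\,r\,e^{-c_0t}.
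\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{theorem:certificate} with $\Gamma := (\lambda I +
\Sigma)/(2\lambda)$.
The matrix
\[
2\lambda(Y - \Delta) = \lambda(UV^\top + 2R) + M
\]
is a subgradient at $M$ of the objective in~\eqref{eq:program}.
The error $H := \hat M_\lambda - M$ vanishes on $\Omega$, so $\ip{Y}{H} = 0$.
Since $M$ is feasible and the objective is $1$-strongly convex,
\[
0 \geq 2\lambda\ip{Y-\Delta}{H} + \tfrac12\|H\|_F^2
\geq -2\lambda\|\Delta\|_F\|H\|_F + \tfrac12\|H\|_F^2 .
\]
Hence $\|H\|_F \leq 4\lambda\|\Delta\|_F$.
\end{proof}

The next theorem shows that this rate is the right one.
Its lower bound uses the block construction of~\citet{CT10}.
For a positive integer $\nu$ with $r\nu \leq \min\{n_1,n_2\}$, let
$\mathcal{M}(r,\nu)$ be the class of $n_1\times n_2$ matrices with rank $r$,
spectral norm at most one, and all leverage scores at most $1/\nu$.

\begin{theorem}[Minimax rate] \label{theorem:minimax}
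If $p_{ij} = p \in (0,1)$ for all $i$ and $j$, then
\[
r(1-p)^{\nu} \leq \inf_{\hat M}\sup_{M\in\mathcal{M}(r,\nu)}
\E\|\hat M - M\|_F^2 \leq 16C_0\,r(1-p)^{c_0\nu/2},
\]
where the infimum is over all estimators.
The upper bound is attained by $\hat M_1$.
\end{theorem}
\begin{proof}
For $M \in \mathcal{M}(r,\nu)$ we have $q_{ij} \leq 2/\nu$,
so~\eqref{eq:level} holds with $t = (\nu/2)\log(1/(1-p))$.
The upper bound now follows from Theorem~\ref{theorem:approx}.

For the lower bound, place $r$ blocks of size $\nu\times\nu$, with disjoint
rows and disjoint columns, in an otherwise zero matrix.
Within its block, let each entry of row $i$ equal $\epsilon_i/\nu$, where the
$\epsilon_i$ are independent uniform signs.
The resulting matrix always lies in $\mathcal{M}(r,\nu)$.
For each of these $r\nu$ rows, with probability $(1-p)^\nu$ none of its
non-zero entries is observed.
On that event, $\epsilon_i$ is independent of the data, and any estimator has
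expected squared error at least $1/\nu$ on the row.
Summing over the rows gives the claim.
\end{proof}

When the level reaches a multiple of $\log d$, the error in the certificate is
small enough for exact recovery, and the quadratic term is not needed.
Given Theorem~\ref{theorem:certificate}, the deduction is the usual
one~\citep{Gross11,CBSW15}.

\begin{theorem}[Exact recovery] \label{theorem:exact}
There is an absolute constant $C_1$ such that, if
\[
p_{ij} \geq \min\{1,\ C_1(\ell_i+\ell_j)\log d\}
\quad \text{and} \quad p_{ij} \geq d^{-10} \quad \text{for all } i,j,
\]
then with probability at least $1-d^{-10}$, the matrix $M$ is the unique
minimizer of $\|X\|_*$ among the matrices that agree with $M$ on $\Omega$.
\end{theorem}
\begin{proof}
Let $t := C_1\log d$.
On the space of $n_1\times n_2$ matrices, consider the independent symmetric
operators
\[
\Bigl(1 - \frac{\mathbf{1}\{(i,j)\in\Omega\}}{p_{ij}}\Bigr)\,
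\cP(E_{ij})\otimes\cP(E_{ij}).
\]
Such an operator is zero unless $p_{ij} < 1$, in which case
$\|\cP(E_{ij})\|_F^2 \leq p_{ij}/t$.
Thus its largest eigenvalue is at most $1/t$, and the sum of the second
moments is dominated by $\cP/t$.
Apply Theorem~\ref{theorem:hkz} with $b = \sigma^2 = 1/t$, $\bar k = d^2$ and
$u = t/16$.
Except with probability $d^2u(e^u-u-1)^{-1}$, the sum of the operators has
largest eigenvalue at most $1/2$, and then
\begin{equation} \label{eq:injective}
\tfrac12\|\cP(H)\|_F^2 \leq \sum_{(i,j)\in\Omega} \cP(H)_{ij}^2/p_{ij}
\quad \text{for all } H.
\end{equation}
Next, apply Theorem~\ref{theorem:certificate} with $\Gamma = I$.
By Markov's inequality, $\|\Delta\|_F \leq d^{-5}/4$ except with probability
$16C_0d^{11}e^{-c_0t}$.
If $C_1$ is large enough, the two failure probabilities add up to at most
$d^{-10}$.

Suppose that neither failure occurs, and let $H \neq 0$ vanish on $\Omega$.
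Then $\cP(H) = -\cP^\perp(H)$ on $\Omega$, so~\eqref{eq:injective} gives
$\|\cP(H)\|_F^2 \leq 2d^{10}\|\cP^\perp(H)\|_F^2$.
Hence $0 < \|H\|_F \leq 2d^5\|\cP^\perp(H)\|_*$.
Using the subgradient inequality and $\ip{Y}{H} = 0$,
\begin{align*}
\|M+H\|_* - \|M\|_*
&\geq \ip{UV^\top}{H} + \|\cP^\perp(H)\|_* \\
&\geq \tfrac34\|\cP^\perp(H)\|_* - \|\Delta\|_F\|H\|_F
\geq \tfrac14\|\cP^\perp(H)\|_* > 0. \qedhere
\end{align*}
\end{proof}

\subsection{Discussion}

Theorem~\ref{theorem:approx} is informative as soon as $t$ exceeds an absolute
constant, whereas exact recovery needs $t$ of order $\log d$.
For bounded rank and coherence, it therefore covers samples with a bounded
average number of entries per row, in which a constant fraction of the rows
are never seen.
Theorem~\ref{theorem:exact} improves the condition of~\citet{CBSW15}, which
for square matrices reads $p_{ij} \geq \min\{1, C(\ell_i+\ell_j)\log^2d\}$ and
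comes with a similar polynomially small floor on $p_{ij}$.
The remaining logarithm is necessary.
In the block construction above with $r\nu = n_1 = n_2$ and equality
in~\eqref{eq:level}, each row is missed independently with probability
$e^{-2t}$, so exact recovery with high probability requires $2t \geq \log n_1
- O(1)$.
The special case of uniform sampling and incoherent matrices has the sample
size already obtained by~\citet{Hariri26} and~\citet{Yan26}, and we do not
claim it as new.

It may help to explain where the saving over the golfing scheme comes from.
That scheme halves the residual in each round, and asks each round to succeed
on all rows except those it is allowed to lose.
For accuracy $e^{-t}$, this means about $t$ rounds, each of level about $t$.
In our construction, a row that falls behind keeps its residual and catches up
later, while the other rows continue to make progress.
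Projecting onto $\cK$ keeps every correction bounded, and $\Phi$ measures the
accumulated backlog.
Without the projection, the update is essentially the randomized Kaczmarz
method~\citep{SV09}.
Exponential potentials are a classical way to control a process with bounded
steps and a restoring drift~\citep{Hajek82}, and the matrix hyperbolic cosine
has been used in balancing problems~\citep{Zouzias12}.
What the function of~\citet{HKZ11} adds here is its quadratic behavior at the
origin.
The noise in Step 3 is proportional to the current correction, and so is
bounded by a small multiple of $\Phi$ itself.

Our results have some limitations.
The constants in the proof are very poor, and we have not found the sharp
constant in the exponent.
Below the threshold for exact recovery, we rely on the quadratic term
in~\eqref{eq:program}, and we do not know whether the nuclear norm alone
achieves the same rate.
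The program needs an upper bound $\lambda$ on $\|M\|_2$, although
overestimating by a factor $K$ costs only an additional $O(\log K)$ in the
level.
The error is measured against $r\|M\|_2^2$, which exceeds $\|M\|_F^2$ when the
singular values are unequal; Example~\ref{example:uniform} quantifies the
effect.
Finally, we have treated only noiseless observations.

\subsection{Examples}

\subsubsection{Uniform sampling of an incoherent matrix}

The first example gives the bound stated in the introduction.

\begin{example} \label{example:uniform}
Let $M$ be $n\times n$ with coherence $\mu$, meaning that $\ell_k \leq \mu
r/n$ for all $k$.
Observe each entry with probability $p = m/n^2$.
The sampling has level $m/(2\mu rn)$, so if $\|M\|_2 \leq 1$, then
\[
\E\|\hat M_1 - M\|_F^2 \leq 16C_0\,r\exp\Bigl(-\frac{c_0m}{2\mu rn}\Bigr).
\]
If $\nu = n/(\mu r)$ is an integer and $p \leq 1/2$, then
Theorem~\ref{theorem:minimax} shows that every estimator has error at least
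$r\exp(-2m/(\mu rn))$ on some such matrix.
So, for small $\epsilon$ and within the range $p \leq 1/2$, the sample size
needed for error $\epsilon r$ is $\Theta(\mu rn\log(1/\epsilon))$.

For a bound on the relative error, let $\kappa$ be the ratio of the largest to
the smallest non-zero singular value of $M$, and suppose that $\|M\|_2 \leq
\lambda \leq 2\|M\|_2$.
Then $r\lambda^2 \leq 4\min\{\kappa^2,r\}\|M\|_F^2$.
By Markov's inequality, $\|\hat M_\lambda - M\|_F \leq \epsilon\|M\|_F$ with
probability at least $1-\epsilon$ when
\[
m \geq C\mu rn\log\frac{2\min\{\kappa,r\}}{\epsilon}
\]
for a suitable absolute constant $C$.
In the setting of~\citet{GLZ17}, where $\mu$, $r$ and $\kappa$ are bounded,
this is $O(n\log(1/\epsilon))$ entries.
\end{example}

\subsubsection{Leverage sampling of an arbitrary matrix}

A single row with leverage score close to one makes the previous example
vacuous unless a constant fraction of all entries is observed.
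Non-uniform sampling avoids this.

\begin{example}
Let $M$ be any $n_1\times n_2$ matrix of rank $r$.
Suppose that we are given upper bounds $\bar\ell_k \geq \ell_k$, with
$\sum_i\bar\ell_i \leq \bar r$ and $\sum_j\bar\ell_j \leq \bar r$, and that we
sample with $p_{ij} = \min\{1, t(\bar\ell_i+\bar\ell_j)\}$.
The expected number of observations is at most $t\bar rd$.
By Theorem~\ref{theorem:approx}, $O(\bar rd\log(2/\epsilon))$ observations
give expected squared error at most $\epsilon r\lambda^2$.
By Theorem~\ref{theorem:exact}, after the probabilities are raised to at least
$d^{-10}$, exact recovery takes $O(\bar rd\log d)$ observations.
When the leverage scores are known up to a constant factor, $\bar r = O(r)$.
\end{example}

\subsubsection{Sparse random graphs}

The last example shows what Lemma~\ref{lemma:trim} says in a more familiar
setting.

\begin{example}
Let $A$ be the adjacency matrix of a graph with independent edges, in which
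every vertex has expected degree at most $a$.
Revealing the edges one at a time, we may take $b = 2$ and $\sigma^2 = 2a$ in
Lemma~\ref{lemma:trim}.
For every $\tau \geq 1$, there is thus a random set of vertices, missing any
given vertex with probability at most $2e^{-\tau}$, on which the principal
submatrix of $A - \E A$ has spectral norm at most $12\sqrt{a\tau} + 16\tau$.
\citet{FO05} and~\citet{LLV17} obtain sharper bounds by deleting the vertices
of high degree, in terms of the largest edge probability multiplied by the
number of vertices.
The present bound allows any profile of edge probabilities.
Its validity for martingales is what Theorem~\ref{theorem:certificate} needs.
\end{example}

\appendix

\section{Sums of sparse random matrices} \label{appendix:sparse}

The proof of Lemma~\ref{lemma:trim} uses a moving barrier, as
in~\citet{BSS12} and in the randomized version of their argument
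by~\citet{SV13}.
Those works follow the trace of a resolvent.
We follow each diagonal entry separately, and stop updating a row and its
column once the corresponding entry becomes large.
An increment that is small in $|\cdot|_1$ and supported on the remaining
indices can then never cross the barrier.

\begin{proof}[Proof of Lemma~\ref{lemma:trim}]
Let $a := 8b\tau + 4\sigma\sqrt\tau$.
Divide every $X_s$, along with $b$ and $\sigma$, by $a$; for the rescaled
quantities, $b \leq 1/(8\tau)$.
Define the diagonal matrices
\[
\Lambda_s := \E_s\bigl[ |X_s|_1 \diag(\rho_1(X_s),\dotsc,\rho_d(X_s)) \bigr],
\]
so that $\Lambda_s \succeq 0$ and $\sum_s\Lambda_s \preceq \sigma^2I$.
Starting from $B_0^\pm := I$ and $I_1 := \{1,\dotsc,d\}$, define
\begin{gather*}
\tilde X_s := \Pi_sX_s\Pi_s, \qquad
B_s^\pm := B_{s-1}^\pm + 16\tau\Lambda_s \mp \tilde X_s, \qquad
G_s^\pm := (B_s^\pm)^{-1}, \\
I_{s+1} := \bigl\{ k\in I_s : (G_s^+)_{kk} \leq 2 \text{ and }
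(G_s^-)_{kk} \leq 2 \bigr\}.
\end{gather*}
The two signs are treated in the same way, so we take the upper sign and omit
it from the notation.

We first show by induction that $B_s \succ 0$, which also makes the
definitions legitimate.
Suppose that $B_{s-1} \succ 0$.
Let $K := 16\tau\Lambda_s$ and $G := (B_{s-1}+K)^{-1}$, both of which are
determined before round $s$.
The resolvent identity $G_{s-1} = G + GKG + GKG_{s-1}KG$ gives
\begin{equation} \label{eq:shift}
G \preceq G_{s-1} - 16\tau\,G\Lambda_sG .
\end{equation}
In particular, $G_{kk} \leq 2$ for $k\in I_s$, and hence $|G_{kl}| \leq 2$ for
$k,l\in I_s$.
The matrix $\Theta := G^{1/2}\tilde X_sG^{1/2}$ therefore satisfies
\[
\|\Theta\|_2 \leq \sum_{k,l\in I_s} |(X_s)_{kl}|\sqrt{G_{kk}G_{ll}}
\leq 2b \leq 1/4,
\]
and $B_s = G^{-1/2}(I-\Theta)G^{-1/2} \succ 0$.

Positivity of $B_N^+$ and $B_N^-$ shows that $\|\sum_s\tilde X_s\|_2 \leq 1 +
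16\tau\sigma^2$.
In the original scale, this bound is $a + 16\tau\sigma^2/a \leq 8b\tau +
8\sigma\sqrt\tau$, which is the first assertion.

For the second assertion, fix $k$, and work on the event that $k\in I_s$.
Let
\[
x := Ge_k, \qquad z := \tilde X_sx, \qquad
\zeta := x^\top\tilde X_sx = e_k^\top Gz, \qquad \omega := z^\top Gz .
\]
Since $(I-\Theta)^{-1} \preceq I + \Theta + 2\Theta^2$, the
bound~\eqref{eq:shift} implies
\begin{equation} \label{eq:diagonal}
(G_s)_{kk} \leq (G_{s-1})_{kk} - 16\tau\,x^\top\Lambda_sx + \zeta + 2\omega .
\end{equation}
The vector $z$ is supported on $I_s$, so $\omega \leq 2\|z\|_1^2$.
Moreover, $\|z\|_1 \leq \sum_{l\in I_s}\rho_l(X_s)|x_l|$.
Bounding this sum by $|x_l| \leq 2$, and alternatively by the Cauchy-Schwarz
inequality, we get
\[
\omega \leq 8b^2 \quad \text{and} \quad
\E_s[\omega] \leq 2\,x^\top\Lambda_sx .
\]
We also have $\E_s[\zeta] = 0$ and $\zeta^2 \leq G_{kk}\,\omega \leq 2\omega$.
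As $b \leq 1/8$, it follows that
\[
|\zeta+2\omega| \leq 4b + 16b^2 \leq 6b \leq 1/\tau
\quad \text{and} \quad
(\zeta+2\omega)^2 \leq 4\omega + 8\omega^2 \leq 5\omega .
\]
Using $e^y \leq 1+y+y^2$ for $|y| \leq 1$, and $\tau \geq 1$,
\[
\E_s\bigl[e^{\tau(\zeta+2\omega)}\bigr]
\leq 1 + (2\tau+5\tau^2)\,\E_s[\omega]
\leq \exp\bigl(14\tau^2\,x^\top\Lambda_sx\bigr).
\]
Together with~\eqref{eq:diagonal}, this shows that
$\exp(\tau(G_s^\pm)_{kk})$, stopped at the first $s$ for which $k\notin
I_{s+1}$, is a non-negative supermartingale for either sign.
Each of the two starts at $e^\tau$.
If $k\notin I_{N+1}$, then one of them is stopped at a value larger than
$e^{2\tau}$.
By Markov's inequality, this has probability at most $2e^{-\tau}$.
\end{proof}

\end{document}
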